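\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\merge}{\operatorname{merge}}
\newcommand{\spli}{\operatorname{split}}
\newcommand{\Free}{\operatorname{Free}}
\newcommand{\mA}{\mathcal{A}}

\title{Decomposing alternative tableaux by erasing one arrow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nadeau showed that an alternative tableau splits in a unique way into packed
tableaux, one for each free row or column. We give a short proof of this theorem.
It rests on one observation: when the first arrow in reading order is erased, its
row and its column are both free. The same operation also yields the recursive
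structure of packed tableaux and Nadeau's refined enumeration.
\end{abstract}

\maketitle

\section*{Introduction}

An alternative tableau is a Ferrers diagram carrying left and up arrows, none of
which points at another. Viennot \cite{Vien} defined these objects as a symmetric
version of Postnikov's permutation tableaux \cite{Post}, which Corteel and
Williams \cite{CW} had used to describe the stationary distribution of the
asymmetric exclusion process.

Their structure was determined by Nadeau, building on work of Burstein \cite{Bu}.
His main result \cite[Theorem~2.14]{Nad} identifies a labeled alternative tableau
with a set of \emph{packed} tableaux, that is, tableaux with a single free row or
column. The generating functions of \cite{Nad}, and its bijections with forests
and permutations, are all derived from this decomposition. Corteel, Kim,
Mandelshtam and Nadeau \cite{CKMN} have recently extended it to rhombic tableaux,
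referring to \cite{Nad} for the classical case.
\medskip

The proof in \cite{Nad} grows a set of rows and columns out of each free one. It
then shows separately that none of these sets contains a second free element, that
they cover the tableau, and that they are disjoint; for the last point one follows
a chain of arrows and proves that it ends. In this note all of these steps are
replaced by one induction on the number of arrows, in which only a single arrow is
examined. The statement and the two bijections are exactly those of \cite{Nad},
and the proof uses no earlier result on tableaux.
\medskip

Section~\ref{sect:tab} contains the definitions, and Section~\ref{sect:struct} the
whole proof. The rest is complementary: in Section~\ref{sect:enum} we recover the
refined enumeration of \cite{Nad} from the same operation, and in
Section~\ref{sect:other} we compare the argument with related work.

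\section{Tableaux}
\label{sect:tab}

\subsection{Shapes and fillings}

Let $L$ be a finite set of integers. A \emph{shape labeled by $L$} is obtained by
declaring each element of $L$ to be a \emph{row} or a \emph{column}. Its
\emph{cells} are the pairs $(r,c)$ where $r$ is a row, $c$ is a column and $r<c$.
We draw the rows in increasing order from top to bottom, and the columns in
increasing order from right to left. The picture is a Ferrers diagram, possibly
with empty rows and columns, whose south east border is numbered increasingly by
$L$ from its top right end.

A \emph{filling} is a labeled shape in which each cell is empty, or holds a left
arrow $\leftarrow$, or holds an up arrow $\uparrow$. A left arrow \emph{points at}
all cells to its left in its row, and an up arrow at all cells above it in its
column.

\begin{defi}[Alternative and packed tableaux]
An \emph{alternative tableau}, or \emph{tableau} for short, is a filling in which
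no arrow points at another arrow. A label is \emph{free} if it is a row without a
left arrow or a column without an up arrow. A tableau is \emph{packed} if it has
exactly one free label.
\end{defi}

We write $\Free(T)$ for the set of free labels of $T$, and $\mA_{i,j}$ for the
class of tableaux with $i$ free rows and $j$ free columns. The packed tableaux are
thus the members of $\mA_{1,0}$ and $\mA_{0,1}$.

\subsection{Splitting and merging}

The \emph{graph} of a filling $T$ has the labels as vertices, and an edge
$\{r,c\}$ for each cell $(r,c)$ that holds an arrow. By the \emph{components} of
$T$ we mean the connected components of this graph, and $T$ is \emph{connected} if
it has exactly one. Let $T(k)$ be the component of the label $k$. It is the
smallest set that contains $k$ and contains both ends or neither end of each edge,
which is how it is defined in \cite{Nad}. Let $T[k]$ be the filling that remains
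when the rows and columns outside $T(k)$ are deleted.

\begin{defi}[$\spli$ and $\merge$]
For a tableau $T$, set
\[
\spli(T)=\{T[k] : k\in\Free(T)\}.
\]
Given fillings with pairwise disjoint label sets, their $\merge$ is the filling
made of all their rows, columns and arrows. Each arrow keeps its cell $(r,c)$ and
its direction, and the other cells are empty.
\end{defi}

\section{The structure of tableaux}
\label{sect:struct}

\subsection{Erasing an arrow}

Read the cells like the words on a page, row by row from the top, and from left to
right in each row. The \emph{first arrow} of a tableau is the first one met in
this order.

\begin{lemma}
\label{lem:one}
Each component of a tableau contains exactly one free label.
\end{lemma}

\begin{proof}
We use induction on the number of arrows. If there is none, each label is free and
forms a component by itself.

Otherwise erase the first arrow, say from the cell $(r,c)$, and call the resulting
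tableau $T'$. Then \emph{both $r$ and $c$ are free in $T'$}: a left arrow in row
$r$ or an up arrow in column $c$ would come after $(r,c)$, and so would have
pointed at the erased arrow. By induction, $r$ and $c$ therefore lie in two
different components of $T'$, of which they are the only free labels. Putting the
arrow back joins these two components and leaves exactly one of $r,c$ free. It
affects no other component and no other free label.
\end{proof}

\noindent\textbf{Example:} the tableau on the left has components $\{1,4,5,6\}$
and $\{2,3,7\}$, with free labels $1$ and $7$. Erasing the arrow in $(1,6)$ breaks
the first component into $\{1\}$ and $\{4,5,6\}$, with free labels $1$ and $6$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{7}&\multicolumn{1}{c}{6}&
\multicolumn{1}{c}{5}&\multicolumn{1}{c}{3}\\ \cline{2-5}
1& &\uparrow& & \\ \cline{2-5}
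2&\leftarrow& & &\uparrow\\ \cline{2-5}
4& &\leftarrow&\uparrow&\multicolumn{1}{c}{}\\ \cline{2-4}
\end{array}
\qquad\longrightarrow\qquad
\begin{array}{c|c|c|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{7}&\multicolumn{1}{c}{6}&
\multicolumn{1}{c}{5}&\multicolumn{1}{c}{3}\\ \cline{2-5}
1& & & & \\ \cline{2-5}
2&\leftarrow& & &\uparrow\\ \cline{2-5}
4& &\leftarrow&\uparrow&\multicolumn{1}{c}{}\\ \cline{2-4}
\end{array}
\]

\subsection{Decomposition into packed tableaux}

\begin{thm}[{\cite[Theorem~2.14]{Nad}}]
\label{th:decomp}
For all $i,j\geq 0$ and every label set $L$, the maps $\spli$ and $\merge$ are
mutually inverse bijections between
\begin{enumerate}
\item the tableaux of $\mA_{i,j}$ with label set $L$, and
\item the sets consisting of $i$ tableaux of $\mA_{1,0}$ and $j$ tableaux of
$\mA_{0,1}$ whose label sets partition $L$.
\end{enumerate}
\end{thm}

\begin{proof}
On graphs, $\merge$ is the disjoint union. So passing to components is a bijection
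from the fillings labeled by $L$ to the sets of connected fillings whose label
sets partition $L$, with inverse $\merge$. The arrows in a row or column $k$ are
the edges at the vertex $k$, so they all appear in $T[k]$, in the same order.
Hence a filling is a tableau if and only if all its components are, and the
bijection preserves free rows and free columns.

By Lemma~\ref{lem:one}, a tableau is connected if and only if it is packed, and
the $T[k]$ with $k\in\Free(T)$ list each component of a tableau $T$ once. On
tableaux the bijection is therefore $\spli$, and it matches (1) with (2).
\end{proof}

\section{Enumeration}
\label{sect:enum}

To obtain a recursion, Nadeau combines Theorem~\ref{th:decomp} with two further
operations, which cut off the top row or the leftmost column. Erasing the first
arrow can take their place as well. The results of this section are known, and are
included to show this.

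\subsection{Packed tableaux}

\begin{prop}
\label{prop:packed}
Let $L$ have smallest element $m$ and largest element $M>m$. Erasing the first
arrow and applying $\spli$ is a bijection from the tableaux of $\mA_{1,0}$ labeled
by $L$ to the pairs $(P,Q)\in\mA_{1,0}\times\mA_{0,1}$ whose label sets partition
$L$, with $m$ in $P$ and $M$ in $Q$. The same map is a bijection from the tableaux
of $\mA_{0,1}$ labeled by $L$ to the same pairs.
\end{prop}

\begin{proof}
A packed tableau $T$ labeled by $L$ is connected, so it has a first arrow, say in
$(r,c)$. By the proof of Lemma~\ref{lem:one}, erasing it leaves two packed
components, $P$ with free row $r$ and $Q$ with free column $c$; the free label of
$T$ is $r$ or $c$.

We show by induction on $|L|$ that $(r,c)=(m,M)$. This implies that a free row of
a packed tableau is its smallest label and a free column its largest, which is
also true when there is one label only. If $P$ has several labels, then by
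induction $r$ is the smallest, and $P$ has an arrow in $(r,c')$ where $c'$ is the
largest. This arrow comes after $(r,c)$, so $c'<c$. Likewise, if $Q$ has several
labels, they range from some $r'$ to $c$, and the arrow in $(r',c)$ forces $r'>r$.
Thus $L\subseteq[r,c]$, as claimed.

Conversely, for a pair $(P,Q)$ as in the statement, the free labels of
$\merge(P,Q)$ are the row $m$ and the column $M$. The top left cell $(m,M)$ is
empty and no arrow points at it. Placing $\uparrow$ there gives the unique
preimage in $\mA_{1,0}$, and placing $\leftarrow$ the unique preimage in
$\mA_{0,1}$.
\end{proof}

\subsection{Generating functions}

Give a tableau labeled by $\{1,\ldots,n\}$ with $h$ rows the weight $u^hz^n/n!$.
Let $A_{i,j}$ be the total weight of such tableaux in $\mA_{i,j}$, summed over all
$n$.

\begin{cor}[{\cite[Theorem~3.2]{Nad}}]
We have
\[
\sum_{i,j\geq0}A_{i,j}\,x^iy^j
=e^{(1-u)yz}\left(\frac{1-u}{1-ue^{(1-u)z}}\right)^{x+y}.
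\]
\end{cor}

\begin{proof}
Put $R=A_{1,0}$ and $K=A_{0,1}$. By Theorem~\ref{th:decomp} we have
$A_{i,j}=R^iK^j/(i!\,j!)$, so the left side is $\exp(xR+yK)$. In
Proposition~\ref{prop:packed} the labels other than $m$ and $M$ are shared
arbitrarily between $P$ and $Q$, which gives $R''=K''=R'K'$ for the derivatives in
$z$. Since $R=uz+\cdots$ and $K=z+\cdots$, it follows that $K=R+(1-u)z$. The
series $W=e^{-R}$ then satisfies
\[
W''=R'(R'-K')W=(1-u)W',\qquad W(0)=1,\qquad W'(0)=-u.
\]
Hence $W=(1-ue^{(1-u)z})/(1-u)$, and $\exp(xR+yK)=e^{(1-u)yz}W^{-x-y}$.
\end{proof}

For $u=1$ the differential equation gives $W=1-z$. Tableaux with $n$ labels are
therefore counted, according to free rows and free columns, by the product
$(x+y)(x+y+1)\cdots(x+y+n-1)$ of Corteel and Nadeau \cite{CN}.

\section{Related constructions}
\label{sect:other}

\subsection{Trees and graphs}

The graph of a tableau is Nadeau's: it is the arc diagram of
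\cite[Sections~4.2--4.3]{Nad} without its two extreme vertices. There it is
studied as an application of the decomposition. Here it comes first, and
Lemma~\ref{lem:one} does the work of Lemmas~2.8 and~2.9 of \cite{Nad}. The
iterative construction of $T(k)$ is no longer needed. Nor are separate
verifications of the two composites of $\spli$ and $\merge$, since packed now
means connected.

The closest later descriptions concern tree-like tableaux. Aval, Boussicault and
Nadeau \cite{ABN} assign a parent to each non-root point of such a tableau and
obtain a binary tree. Selig, Smith and Steingr\'imsson \cite[Theorem~7.3]{SSS}
identify these tableaux with the spanning trees of external activity zero in a
Ferrers graph. To reach Theorem~\ref{th:decomp} by either route, one has to border
the alternative tableau with a new row and column, translate arrows into points,
establish the tree structure, and then remove the border and translate back. The
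proof of Lemma~\ref{lem:one} keeps the shape fixed, and needs neither a parent map
nor a proof that the graph has no cycle.

Proposition~\ref{prop:packed} is the decomposition of the binary tree at its root.
Forms of it appear in \cite{Bu}, in \cite[Proposition~2.3 and Section~4.4]{Nad},
and, with a similar differential equation for rectangular shapes, in \cite{ABDHL}.

\subsection{Joining components}

Adding edges one at a time, each joining two components, is the textbook way to
count the components of a forest. Sets of labels are also united at the arrows of
a tableau in Viennot's fusion-exchange algorithm (see \cite{MV}), which builds a
tableau from a permutation. What this note contributes is the use of the first
arrow to run such an induction on an arbitrary tableau, and the resulting proof of
Theorem~\ref{th:decomp}; we do not know of an earlier proof along these lines.

\end{document}
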